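\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\word}{\mathbf i}
\newcommand{\mes}{\mathrm{Meas}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\bridge}[3]{\draw (#1,#2)--(#1,#3); \filldraw[fill=white] (#1,#2) circle (3pt); \filldraw (#1,#3) circle (3pt);}

\title{Planar networks for all simple Lie groups,\\ and when their weights can be positive}
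\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov described simple Lie groups of types $B$ and $C$ by planar networks and left open the case of type $D$ and the exceptional types. We construct planar networks for every simple group, in every representation. The usual Poisson bracket on face weights induces the standard Poisson structure on the group, and real weights with prescribed signs parametrize its totally nonnegative part. We then prove that the signs can be removed precisely in types $A$, $B$, $C$, and $G_2$. In the remaining types, no network with positive weights and a log-canonical bracket gives a Poisson parametrization of the group, whatever the representation. In type $D$ we also describe a general class of axially symmetric networks, whose square faces of weight $-1$ come in pairs along the axis.
\end{abstract}

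\tableofcontents

\section{Introduction}

\subsection{Overview}

Postnikov's boundary measurement map \cite{Pos} assigns a matrix to a weighted planar network. It turns concatenation into multiplication, and positive weights into totally nonnegative matrices. By a theorem of Gekhtman, Shapiro, and Vainshtein \cite{GSV}, it also turns a log-canonical bracket on the weights into the standard Poisson structure on $GL_n$. Izosimov \cite[Theorem 1.3]{Izo} obtained the same three properties for $Sp_{2k}$ and $O_{2k+1}$ by restricting to \emph{move-symmetric} weightings, which are cut out by monomial equations on the face weights. He left type $D$ and the exceptional types as an open problem.

The present paper addresses that problem in all types. The answer depends on whether signs are allowed. If they are, then every simple subgroup of $GL_n$ is described, after conjugation, by planar networks whose face weights obey monomial equations. The bracket of \cite{GSV} induces the standard Poisson structure, and a fixed choice of signs gives Lusztig's totally nonnegative part; see Theorem~\ref{thm1}. If the weights must be positive, as in \cite{Izo}, then exactly one more type can be reached, namely $G_2$. Theorem~\ref{thm2} proves this and lists all the representations that can occur. Finally, Theorem~\ref{thm3} treats a general class of symmetric graphs in type $D$.

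The negative half of Theorem~\ref{thm2} is not a consequence of total nonnegativity alone: the networks of the Ising model give a Zariski dense set of totally nonnegative matrices in $SO_{2k}$, see Remark~\ref{rem:ising}. Our argument combines positivity with the Poisson property. Hamiltonian flows of subtraction-free functions are complete on positive weights, so the image of the positive weights is a union of real symplectic leaves. These leaves are large enough to force the Chevalley generators to be tridiagonal. We assume no symmetry of the graph, no relation between the bracket and the graph, and no relation to Lusztig's positivity.

Several ingredients are known. Factorization parameters on double Bruhat cells and their Poisson brackets are studied in \cite{Lus,FZ,HKKR,KZ,FG}. Networks \emph{with crossings} for classical groups appear in \cite{Yang,Lin}. We remove crossings by the classical factorization of a signed transposition into three elementary matrices. What Theorem~\ref{thm1} adds is that the bracket of the resulting planar graph induces the correct Poisson structure. The closest precursor of Theorem~\ref{thm2} is due to Barkley, Boretsky, Eur, and Gao \cite{BBEG}, who showed that $SO_{2k}\subset GL_{2k}$ has no pinning compatible with the standard one in the way that occurs in types $B$ and $C$. Our list of representations goes back to Dynkin, see \cite{Katz}. It also arises in the classification of Zariski closures of Hitchin representations by Guichard and Sambarino \cite{Sam}.

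\subsection{Networks and plabic graphs in type A}

\paragraph{Poisson structures and positivity.}
A Poisson bracket on an algebraic torus is \emph{log-canonical} if $\{x_i,x_j\}=q_{ij}x_ix_j$ in monomial coordinates. \emph{Throughout the paper the constants $q_{ij}$ are real}, as they are for any bracket defined by a quiver. A rational function is \emph{subtraction-free} if it is zero or a ratio of polynomials with positive coefficients. A matrix is \emph{totally nonnegative} if all its minors are nonnegative. We write $\R_+$ for the positive reals and $e_{ab}$ for the matrix units.

Let $G$ be $GL_n$ or a simple subgroup of $GL_n$. By the latter we always mean a connected complex algebraic subgroup whose Lie algebra is simple. A pair of opposite Borel subgroups $B_\pm$ gives a maximal torus $T=B_+\cap B_-$ and a decomposition $\g=\mathfrak n_+\oplus\mathfrak t\oplus\mathfrak n_-$, which we write as $\xi=\xi_++\xi_0+\xi_-$. Set $\langle\xi,\eta\rangle:=\tr(\xi\eta)$ and $r(\xi):=\xi_+-\xi_-$. The \emph{standard Poisson structure} on $G$ is
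\begin{equation}\label{eq:std}
\{f_1,f_2\}(g)=\langle\pi_g\nabla f_1,\nabla f_2\rangle,\qquad \pi_g:=\tfrac12\left(\Ad_g\, r\,\Ad_g^{-1}-r\right),
\end{equation}
where $\nabla f\in\g$ is defined by $\langle\nabla f,\xi\rangle=\frac{d}{dt}\big|_{t=0}f(e^{t\xi}g)$. For $GL_n$ we take the triangular Borel subgroups and write $r^{GL}$, $\pi^{GL}$.

\paragraph{Plabic graphs.}
We use the conventions of \cite[Section 1.2]{Izo}. An $n\times n$ \emph{plabic graph} is drawn without crossings in a rectangle. It has $n$ univalent sources on the left and $n$ univalent sinks on the right, numbered upwards, and its other vertices are black or white. We allow several components, each meeting the boundary. All our graphs have a \emph{perfect orientation}: edges point away from sources and towards sinks, a white vertex has exactly one incoming edge, and a black vertex has exactly one outgoing edge.

Nonzero edge weights modulo rescalings at interior vertices form a torus $\F(\Gamma)$. Its coordinates are the \emph{face weights}, whose product is $1$. The weight of a face is the product of the weights of its counterclockwise edges divided by that of its clockwise edges. The $(a,b)$ entry of the \emph{boundary measurement matrix} $\mes$ is the sum of weights of directed paths from source $a$ to sink $b$, with winding signs which are trivial for acyclic orientations. We use two facts.
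\begin{enumerate}
\item[(F1)] \cite{Pos} The entries of $\mes$ are subtraction-free functions of the face weights, independent of the perfect orientation. For positive weights, $\mes$ is totally nonnegative.
\item[(F2)] \cite{GSV} The torus $\F(\Gamma)$ carries a log-canonical \emph{quiver bracket}. Its matrix is the signed adjacency matrix of the dual quiver, which has an arrow across every edge with endpoints of different colors, and a half-arrow across every edge from an interior vertex to the boundary. Concatenation $\F(\Gamma_1)\times\F(\Gamma_2)\to\F(\Gamma_1\Gamma_2)$ is a surjective Poisson homomorphism, and $\mes$ takes it to matrix multiplication. If $\det\mes\not\equiv0$, then $\mes\colon\F(\Gamma)\dashrightarrow GL_n$ is Poisson.
\end{enumerate}

\paragraph{Ladders and dominoes.}
Let $x_a(t):=I+te_{a,a+1}$ and $x_{-a}(t):=I+te_{a+1,a}$. A word $a_1\dots a_p$ in the letters $\pm1,\dots,\pm(n-1)$ defines a \emph{ladder}. It consists of $n$ horizontal strands and one vertical \emph{bridge} for each letter. The bridge of $\pm a$ joins the strands $a$ and $a+1$. It goes from a white vertex to a black one, upwards for $a$ and downwards for $-a$. We can normalize the weights of all horizontal edges, other than those at the sources, to be $1$. This gives monomial coordinates $(d;t_1,\dots,t_p)$ on $\F(\Gamma)$, with $d$ an invertible diagonal matrix, in which
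\[
\mes=d\,x_{a_1}(t_1)\cdots x_{a_p}(t_p).
\]
A \emph{domino} is the ladder of the word $(a,-a,a)$, or the part of it on the strands $a$, $a+1$. It has two adjacent square faces.

\subsection{Plabic graphs in arbitrary type}

\paragraph{Simple subgroups of $GL_n$.}
Let $G\subset GL_n$ be simple, with simple roots $\alpha_1,\dots,\alpha_k$ and Chevalley generators $E_i,F_i$. We call $G$ \emph{adapted} if the matrices $E_i,F_i$ are real, $B_+$ is upper triangular, and $B_-$ is lower triangular. Every $G$ has an adapted conjugate: take a real basis of weight vectors, listed by decreasing height.

Put $X_i(t):=\exp(tE_i)$ and $X_{-i}(t):=\exp(tF_i)$. Let $T^{>0}\subset T$ be the set where all characters are positive. The \emph{totally nonnegative part} $G^{\ge0}$ is the monoid generated by $T^{>0}$ and the $X_{\pm i}(t)$ with $t>0$. It is closed in $G$ \cite[Section 4]{Lus}. For a \emph{double word} $\word=i_1\dots i_m$ in the letters $\pm1,\dots,\pm k$, let
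\[
\phi_\word\colon T\times(\C^*)^m\to G,\qquad \phi_\word(h,t):=hX_{i_1}(t_1)\cdots X_{i_m}(t_m).
\]
The word is \emph{reduced for $(u,v)$} if its negative and positive letters form reduced words for the Weyl group elements $u$ and $v$. In that case $\phi_\word$ is an open embedding into the double Bruhat cell $G^{u,v}=B_+uB_+\cap B_-vB_-$, and it maps $T^{>0}\times\R_+^m$ onto $G^{u,v}\cap G^{\ge0}$ \cite[Theorems 1.2 and 1.3]{FZ}. The same holds for $GL_n$. Double Bruhat cells are Poisson submanifolds \cite{HKKR,KZ}.

\paragraph{Toric loci.}
A \emph{toric locus} $\Z\subset\F(\Gamma)$ is a translate of a subtorus. Equivalently, it is a component of a set defined by monomial equations on the face weights. For instance, the components of the spaces of move-symmetric weightings in \cite{Izo} are toric loci. An \emph{orthant} of $\Z$ is a nonempty set consisting of all real points of $\Z$ with given signs of the face weights. The \emph{gauge group} of $\Z$ consists of the translations of $\Z$ which preserve $\mes|_\Z$. We denote the quotient by this group by $\overline\Z$.

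We say that the quiver bracket \emph{induces} a bracket on $\overline\Z$ if every monomial on $\overline\Z$ has a nonzero power that extends to a monomial on $\F(\Gamma)$ whose Hamiltonian vector field is tangent to $\Z$. The induced bracket is computed by bracketing such extensions and restricting to $\Z$. This is Dirac's prescription for constrained systems. It is also how the bracket on the fixed locus of a Poisson involution is obtained in \cite{Izo}.

\paragraph{The main results.}

\begin{theorem}\label{thm1}
Let $G\subset GL_n$ be an adapted simple group of any type. One can assign to every double word $\word$ an $n\times n$ plabic graph $\Gamma_\word$, a toric locus $\Z_\word\subset\F(\Gamma_\word)$, and an orthant $\Z_\word^+\subset\Z_\word$, compatibly with concatenation, so that the following holds.
\begin{enumerate}
\item $\mes(\Z_\word)\subset G$, and the union of the sets $\mes(\Z_\word^+)$ is $G^{\ge0}$.
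\item The quiver bracket induces a log-canonical bracket on $\overline\Z_\word$. For these brackets and the standard structure on $G$, concatenation and $\mes\colon\overline\Z_\word\to G$ are Poisson maps.
\item If $\word$ is reduced for $(u,v)$, then $\mes\colon\overline\Z_\word\to G^{u,v}$ is an open embedding, and $\mes(\Z^+_\word)=G^{u,v}\cap G^{\ge0}$.
\end{enumerate}
\end{theorem}

Some face weights on $\Z_\word^+$ may be negative. The next theorem says exactly when this can be avoided.

\begin{theorem}\label{thm2}
For a simple group $G\subset GL_n$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some adapted conjugate of $G$, the data in Theorem~\ref{thm1} can be chosen so that all face weights are positive on every $\Z_\word^+$.
\item[(b)] There exist a plabic graph, a toric locus $\Z$ containing a positive weighting, and a log-canonical bracket on $\Z$, such that $\mes|_\Z$ is a dominant Poisson map to a conjugate of $G$ endowed with a nonzero multiple of a standard Poisson structure.
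\item[(c)] Every nontrivial irreducible summand of the $G$-module $\C^n$ is on the following list: any irreducible representation in type $A_1$; the defining representation or its dual in type $A_k$; the defining representation in type $B_k$ or $C_k$; the $7$-dimensional representation in type $G_2$.
\end{enumerate}
In particular, positive network descriptions exist in types $A$, $B$, $C$, $G_2$, and do not exist in types $D_k$ ($k\ge4$), $E_6$, $E_7$, $E_8$, $F_4$.
\end{theorem}

\paragraph{Symmetric graphs in type $D$.}
In type $D$ we can go beyond graphs attached to words. A plabic graph is \emph{symmetric} if reflection in the horizontal midline preserves it and reverses all colors. A \emph{$D$-graph} is a symmetric $2k\times2k$ plabic graph with two properties: the edges crossing the midline are the bridges of vertex-disjoint dominoes, and there is an acyclic perfect orientation in which both strands of every domino point to the right. See Figure~\ref{fig:D}.

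Let $z_0$ be the weighting with edge weight $-1$ on the middle bridge and on the upper incoming edge of each domino, and $1$ elsewhere. Let $\mathcal S$ be the identity component of the group of mirror-symmetric face weightings which equal $1$ on the squares of the dominoes. Set $\Z^D(\Gamma):=z_0\mathcal S$. On this locus the squares have weight $-1$, and mirror-image faces have equal weights up to fixed signs.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \y in {1,2,3,4} {\draw (0,\y)--(10,\y);}
\draw[dashed] (0,0.4) rectangle (10,4.6);
\bridge{1}{2}{3}\bridge{2}{3}{2}\bridge{3}{2}{3}
\bridge{5}{1}{2}\bridge{5}{3}{4}
\bridge{7}{2}{3}\bridge{8}{3}{2}\bridge{9}{2}{3}
\foreach \x in {1.5,2.5,7.5,8.5} {\node at (\x,2.5) {\footnotesize$-1$};}
\node[left] at (0,1) {\footnotesize$k-1$};
\node[left] at (0,2) {\footnotesize$k$};
\node[left] at (0,3) {\footnotesize$k+1$};
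\node[left] at (0,4) {\footnotesize$k+2$};
\end{tikzpicture}
\caption{The $D$-graph representing $X_k(t)\in SO_{2k}$. Strands without bridges are omitted.}\label{fig:D}
\end{figure}

Let $k\geq 3$, $\Omega:=\sum_a(-1)^{a+1}e_{a,2k+1-a}$, and $J:=\mathrm{diag}(I_k,-I_k)$. The matrix $J\Omega$ is symmetric, and we realize $O_{2k}$ as $\{A\mid AJ\Omega A^t=J\Omega\}$. Denote by $P_a$ the matrix of the transposition $(a,a+1)$. Then $P_k\in O_{2k}$, and $SO_{2k}$ is adapted for the Chevalley generators
\begin{equation}\label{eq:Dgen}
E_i=e_{i,i+1}+e_{2k-i,2k-i+1}\quad(i<k),\qquad E_k=P_kE_{k-1}P_k,\qquad F_i=E_i^t.
\end{equation}

\begin{theorem}\label{thm3}
Let $\Gamma$ be a $D$-graph. Then $\mes$ maps $\Z^D(\Gamma)$ to a component $SO_{2k}\,C$ of $O_{2k}$, where $C\in\{I,P_k\}$, and it maps the orthant of $z_0$ to $SO_{2k}^{\ge0}\,C$. The quiver bracket induces a log-canonical bracket on $\overline{\Z^D(\Gamma)}$, for which concatenation and the map $\mes\cdot C^{-1}$ to $SO_{2k}$ are Poisson.
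\end{theorem}

Section~\ref{sec2} gives a criterion for a toric locus to have the Poisson property. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4}, and \ref{sec5} respectively.

\section{Poisson property of the boundary measurement map}\label{sec2}

\paragraph{Compatible loci.}
Let $G$ be adapted. A \emph{transition matrix} for $G$ is a matrix $C\in GL_n(\R)$ such that $C^{-1}GC$, with the conjugated Chevalley generators, is also adapted. Then both $r^{GL}$ and $\Ad_C\,r^{GL}\Ad_C^{-1}$ restrict to $r$ on $\g$. So \eqref{eq:std} gives
\begin{equation}\label{eq:restr}
\pi^{GL}_{gC}\,\xi=\pi_g\,\xi\qquad\text{for all } g\in G,\ \xi\in\g.
\end{equation}

We identify all tangent spaces of $\F(\Gamma)$ with its Lie algebra $\mathfrak f$. The quiver bracket is then $\{f_1,f_2\}=df_2(q\,df_1)$ for a constant skew-symmetric map $q\colon\mathfrak f^*\to\mathfrak f$, and a toric locus $\Z$ has a constant tangent space $\z\subset\mathfrak f$. Writing $A=\mes$, consider the $1$-forms $\omega:=dA\,A^{-1}$ and $\theta_\xi:=\langle\xi,\omega\rangle$. The Poisson property in (F2) reads
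\begin{equation}\label{eq:gsv}
\omega(q\theta_\xi)=\pi_A^{GL}\xi.
\end{equation}

\begin{definition}
Let $C$ be a transition matrix. A toric locus $\Z$ is \emph{compatible with $GC$} if $\mes$ is regular along $\Z$, maps $\Z$ to $GC$, and $q\theta_\xi(z)\in\z$ for all $z\in\Z$ and $\xi\in\g$.
\end{definition}

\begin{proposition}\label{prop:comp}
\begin{enumerate}
\item If $\Z$ is compatible with $GC$, then the quiver bracket induces a log-canonical bracket on $\overline\Z$, and $\mes\cdot C^{-1}\colon\overline\Z\to G$ is Poisson.
\item If $\Z_1$ is compatible with $GC_1$ and $\Z_2$ is compatible with $(C_1^{-1}GC_1)C_2$, then their concatenation $\Z_1\Z_2$ is compatible with $GC_1C_2$. The map $\overline\Z_1\times\overline\Z_2\to\overline{\Z_1\Z_2}$ is well defined and Poisson.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\Lambda\subset\mathfrak f^*$ be the span of all $\theta_\xi(z)$ with $z\in\Z$ and $\xi\in\g$, so that $q\Lambda\subset\z$. The Lie algebra of the gauge group is $\mathfrak k=\{v\in\z\mid\omega_z(v)=0\text{ for all }z\in\Z\}$. We have $\omega_z(\z)\subset\g$, and the trace form is nondegenerate on $\g$. So $\mathfrak k$ is the common kernel of $\Lambda$ in $\z$, and restriction maps $\Lambda$ onto $(\z/\mathfrak k)^*$.

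Thus every element of $(\z/\mathfrak k)^*$ has an extension $\lambda\in\mathfrak f^*$ with $q\lambda\in\z$. Since $q$ and $\z$ are rational, rational elements have rational extensions of this kind. These give the required extensions of monomials. If $q\lambda,q\mu\in\z$, then $\mu(q\lambda)=-\lambda(q\mu)$ depends only on the restrictions of $\lambda,\mu$ to $\z$. The induced bracket is therefore a well-defined constant rational bivector on $\z/\mathfrak k$, so it is log-canonical.

At a point where $\mes=gC$, equations \eqref{eq:gsv} and \eqref{eq:restr} give $\theta_\eta(q\theta_\xi)=\langle\pi_g\xi,\eta\rangle$ for $\xi,\eta\in\g$. This is the Poisson property.

2. Let $m$ be the differential of concatenation. The set $\Z_1\Z_2$ is a toric locus with tangent space $m(\z_1\oplus\z_2)$, and $q=m(q_1\oplus q_2)m^*$ by (F2). The product rule gives
\[
m^*\theta_\xi(z_1z_2)=\big(\theta_\xi(z_1),\theta_{\xi'}(z_2)\big),\qquad \xi':=\mes(z_1)^{-1}\xi\,\mes(z_1)\in C_1^{-1}\g\, C_1 .
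\]
Hence $m^*\Lambda\subset\Lambda_1\oplus\Lambda_2$, and so $q\Lambda\subset m(\z_1\oplus\z_2)$, which is compatibility. Gauge transformations of the factors preserve the product of their matrices, so concatenation descends to the quotients. The induced brackets are the restrictions of $q$, $q_1$, $q_2$ to $\Lambda$, $\Lambda_1$, $\Lambda_2$. The inclusion $m^*\Lambda\subset\Lambda_1\oplus\Lambda_2$ therefore also shows that the descended map is Poisson.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $C$ be a transition matrix. Suppose that $\mes$ is regular along $\Z$ and restricts to a submersion $\Z\to G^{u,v}C$. If $\ker\omega_z\subset\z$ for all $z\in\Z$, then $\Z$ is compatible with $GC$.
\end{lemma}

\begin{proof}
Let $\mes(z)=gC$ and $\xi\in\g$. By \eqref{eq:gsv} and \eqref{eq:restr}, $\omega_z(q\theta_\xi)=\pi_g\xi$. As $G^{u,v}$ is a Poisson submanifold, the vector $(\pi_g\xi)g$ is tangent to it. So $\pi_g\xi=\omega_z(w)$ for some $w\in\z$, and $q\theta_\xi\in w+\ker\omega_z\subset\z$.
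\end{proof}

\section{Plabic graphs and double Bruhat cells in arbitrary type}\label{sec3}

\paragraph{Changes of basis.}
Call a real invertible matrix \emph{elementary} if it is diagonal, or equal to some $x_{\pm a}(c)$ or $P_a$. The columns of a transition matrix form a basis of weight vectors in which $\mathfrak n_+$ is upper triangular and $\mathfrak n_-$ is lower triangular. We call such bases of $\R^n$ \emph{adapted}.

\begin{lemma}\label{lem:basis}
Any two adapted bases are joined by a sequence of adapted bases in which consecutive ones differ by an elementary matrix.
\end{lemma}

\begin{proof}
Choose $H\in\mathfrak t$ on which the simple roots are positive and distinct weights of $\C^n$ take distinct values. Consider an adapted basis with weights $\mu_1,\dots,\mu_n$. If $\mu_a(H)<\mu_{a+1}(H)$, then $\mu_a-\mu_{a+1}$ is not a positive root. So the $(a,a+1)$ entry vanishes on $\mathfrak n_+$, and the $(a+1,a)$ entry vanishes on $\mathfrak n_-$. Exchanging the two vectors therefore gives an adapted basis. Repeating this, we can sort both given bases so that $\mu_1(H)\ge\dots\ge\mu_n(H)$.

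All sorted bases of weight vectors are adapted. Any two differ by a block diagonal matrix with one block per weight. Each block is a product of diagonal matrices and matrices $x_{\pm a}(c)$.
\end{proof}

\begin{lemma}\label{lem:string}
For each $i$ there is a transition matrix $C_i$ such that $C_i^{-1}E_iC_i$ and $C_i^{-1}F_iC_i$ have nonnegative entries, supported on the superdiagonal and the subdiagonal respectively.
\end{lemma}

\begin{proof}
Define $H\in\mathfrak t$ by $\alpha_i(H)=0$ and $\alpha_j(H)=1$ for $j\ne i$. Each eigenspace of $H$ in $\R^n$ is stable under $E_i$ and $F_i$. It has a basis made of strings $v,F_iv,\dots,F_i^pv$, where $v$ is a weight vector killed by $E_i$, and $E_iF_i^av=a(p-a+1)F_i^{a-1}v$. List the strings one after another, in weakly decreasing order of the eigenvalue of $H$. Then $E_i,F_i$ have the required form. For $j\ne i$, the operator $E_j$ raises the eigenvalue of $H$ and $F_j$ lowers it. So the basis is adapted.
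\end{proof}

\paragraph{Elementary loci.}
We define three kinds of toric loci on ladders. Each is compatible by Lemma~\ref{lem:crit}, and each is the full preimage of its image under $\mes$.

\smallskip
(I) Let $C$ be a transition matrix which is diagonal, or equal to $x_{\pm a}(c)$ with $c\ne0$. Take the ladder with no bridges, or with the one bridge $\pm a$. Then $\mes$ is an embedding, and $\Z:=\mes^{-1}(TC)$ is a toric locus mapped isomorphically to $TC=G^{e,e}C$.

\smallskip
(II) Let $P_a$ be a transition matrix, and take the domino $(a,-a,a)$. The nontrivial block of $x_a(t_1)x_{-a}(t_2)x_a(t_3)$ is
\begin{equation}\label{eq:domino}
\begin{pmatrix}1+t_1t_2&t_1+t_3+t_1t_2t_3\\ t_2&1+t_2t_3\end{pmatrix},
\end{equation}
and the two squares have weights $(t_1t_2)^{-1}$ and $t_2t_3$. So the block is antidiagonal exactly when both squares have weight $-1$. Such weightings have the form
\[
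\big(d\,\delta(\kappa);\ \kappa,-\kappa^{-1},\kappa\big),\qquad \kappa\in\C^*,
\]
where $d$ is diagonal, and $\delta(\kappa)$ is diagonal with entries $\kappa^{-1},-\kappa$ in positions $a,a+1$ and $1$ elsewhere. On this family $\mes=dP_a$. Let $\Z\cong T\times\C^*$ be the locus where $d\in T$. It maps submersively onto $TP_a$. A vector in $\ker\omega_z$ annihilates $t_1t_2$ and $t_2t_3$ by \eqref{eq:domino}, so it is tangent to the family. It then also annihilates $d$. Hence it points along $\kappa$ and lies in $\z$.

\smallskip
(III) Suppose that $E_i$ is nonnegative and supported on the superdiagonal. We claim that
\begin{equation}\label{eq:pascal}
X_i(t)=x_{a_1}(c_1t)\cdots x_{a_p}(c_pt)
\end{equation}
for some reduced word $a_1\dots a_p$ in $S_n$ and constants $c_j>0$. After conjugation by a positive diagonal matrix, $E_i$ is a direct sum of blocks $\sum_{a=1}^{l-1}a\,e_{a,a+1}$. The exponential of such a block is the Pascal matrix $\Pi_l$ with entries $\binom{b-1}{a-1}$. Summation of binomial coefficients gives $\Pi_l=(1\oplus\Pi_{l-1})\,x_1(1)\cdots x_{l-1}(1)$. By induction, this factors $\Pi_l$ along a reduced word for the longest element of $S_l$. This proves \eqref{eq:pascal} for $t=1$, and conjugation by $\mathrm{diag}(t^{-1},\dots,t^{-n})$ gives all $t$.

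On the ladder of $a_1\dots a_p$, set $\Z:=\{(h;c_1t,\dots,c_pt)\mid h\in T,\ t\in\C^*\}$. As the word is reduced, $\mes$ is an embedding. It maps $\Z$ isomorphically to $TX_i(\C^*)=G^{e,s_i}$. If $F_i$ is nonnegative and supported on the subdiagonal, the transposed construction gives a locus mapped isomorphically to $G^{s_i,e}$.

\paragraph{Proof of Theorem \ref{thm1}.}
For the empty word take the ladder with no bridges and $\Z_\emptyset=T$. For the letter $\pm i$, concatenate the following:
\begin{itemize}
\item loci of kinds (I) and (II), along a sequence from Lemma~\ref{lem:basis} joining the standard basis to the columns of $C_i$;
\item the locus of kind (III) for $X_{\pm i}$ in the group $C_i^{-1}GC_i$;
\item loci of kinds (I) and (II) leading back to the standard basis.
\end{itemize}
Each locus is taken for the conjugate of $G$ given by the current basis. This defines $\Gamma_{\pm i}$ and $\Z_{\pm i}$. For longer words, define $\Gamma_\word$ and $\Z_\word$ by concatenation. The elementary loci are stable under the left and right actions of the respective maximal tori, because they are full preimages. So concatenation with $\Z_\emptyset$ changes nothing. By Proposition~\ref{prop:comp}, every $\Z_\word$ is compatible with $G$, and part 2 holds.

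Let $\widetilde\Z$ be the direct product of the elementary loci making up $\Z_\word$. The parametrizations above identify it with a product of copies of $T$ and $\C^*$. The surjection $\widetilde\Z\to\Z_\word$ is monomial with real coefficients, so the image of the positive part of $\widetilde\Z$ is an orthant. We take it as $\Z_\word^+$. These orthants are compatible with concatenation.

In the boundary measurement matrix, the changes of basis cancel and the parameters $\kappa$ drop out. What remains is the product of the $X_{i_j}(t_j)$, interspersed with elements of $T$. Moving the latter to the left, we find that
\[
\mes=\phi_\word\circ p\quad\text{on }\widetilde\Z,
\]
where $p\colon\widetilde\Z\to T\times(\C^*)^m$ is a surjective homomorphism. Hence $\mes(\Z_\word^+)=\phi_\word(T^{>0}\times\R_+^m)$, which proves part 1. If $\word$ is reduced, then $\phi_\word$ is injective. So $p$ descends to $\Z_\word$, and its fibers there are the orbits of the gauge group. This identifies $\overline\Z_\word$ monomially with $T\times(\C^*)^m$, and $\mes$ with $\phi_\word$. Part 3 follows. \qed

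\begin{remark}\label{rem:chart}
In particular, we recover the known fact \cite{KZ,FG} that, for reduced $\word$, the standard structure is log-canonical in the chart $\phi_\word$. This statement is invariant under conjugation, so it does not require $G$ to be adapted.
\end{remark}

\begin{example}
For $SO_{2k}$ with generators \eqref{eq:Dgen}, take $C_i=I$ for $i<k$ and $C_k=P_k$. The graph $\Gamma_k$ is shown in Figure~\ref{fig:D}, and every $\Gamma_\word$ is a $D$-graph.
\end{example}

\begin{example}\label{ex:G2}
The group $G_2\subset GL_7$ has Chevalley generators
\[
E_1=e_{12}+\sqrt2\,(e_{34}+e_{45})+e_{67},\qquad E_2=e_{23}+e_{56},\qquad F_i=E_i^t .
\]
We can take $C_1=C_2=I$, so no signs appear. The factorizations \eqref{eq:pascal} are
\[
X_1(t)=x_1(t)\,x_6(t)\,x_4(t/\sqrt2)\,x_3(\sqrt2\,t)\,x_4(t/\sqrt2),\qquad X_2(t)=x_2(t)\,x_5(t),
\]
see Figure~\ref{fig:G2}. Reversing all colors gives $\Gamma_{-1}$ and $\Gamma_{-2}$. Concatenations of these four graphs, with positive weights, describe all of $G_2^{\ge0}$.
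\end{example}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \y in {1,...,7} {\draw (0,\y)--(6,\y); \draw (10,\y)--(13,\y);}
\draw[dashed] (0,0.5) rectangle (6,7.5);
\draw[dashed] (10,0.5) rectangle (13,7.5);
\bridge{3}{1}{2}\bridge{3}{6}{7}\bridge{3}{3}{4}\bridge{2}{4}{5}\bridge{4}{4}{5}
\bridge{11.5}{2}{3}\bridge{11.5}{5}{6}
\node[right] at (3,1.5) {\scriptsize$t$};
\node[right] at (3,6.5) {\scriptsize$t$};
\node[right] at (3,3.5) {\scriptsize$\sqrt2\,t$};
\node[left] at (2,4.5) {\scriptsize$t/\sqrt2$};
\node[right] at (4,4.5) {\scriptsize$t/\sqrt2$};
\node[right] at (11.5,2.5) {\scriptsize$t$};
\node[right] at (11.5,5.5) {\scriptsize$t$};
\node at (-1,7) {$\Gamma_1$:};
\node at (9,7) {$\Gamma_2$:};
\end{tikzpicture}
\caption{Networks for the simple roots of $G_2$. Unlabeled edges have weight $1$.}\label{fig:G2}
\end{figure}

\section{Total positivity and the classification of positive networks}\label{sec4}

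In this section $G\subset GL_n$ is simple, but not necessarily adapted. We write $G(\R):=G\cap GL_n(\R)$. A \emph{positive Poisson map} is a rational Poisson map $\Phi\colon(\C^*)^d\dashrightarrow G$, from a torus with a log-canonical bracket, whose matrix entries are subtraction-free. We put $\PP:=\Phi(\R_+^d)$.

\paragraph{The main lemma.}
The following is a variant of the principle that the image of a complete Poisson map is a union of symplectic leaves, cf.\ \cite[Example 2.24]{BW}.

\begin{lemma}\label{lem:leaves}
Suppose the Chevalley generators of $G$ are real. Then, for any positive Poisson map $\Phi$, the set $\PP$ is a union of symplectic leaves of $G(\R)$.
\end{lemma}

\begin{proof}
Let $f\ne0$ be an entry of $\Phi$. For a polynomial $Q$ with positive coefficients, $x_i\partial_i\log Q$ is a weighted average of exponents, so it is bounded on $\R_+^d$. Hence $\log f$ has bounded gradient in the coordinates $\log x_i$. The Poisson tensor is constant and real in these coordinates. So the Hamiltonian field of $\log f$ is a bounded vector field on $\R^d$, and is complete. The Hamiltonian field of $f$ differs from it by the factor $f$, which is constant on trajectories. So it is complete as well. This also holds trivially for $f=0$.

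The map $\Phi$ sends these trajectories to Hamiltonian trajectories of the matrix entries on $G(\R)$. Therefore $\PP$, and with it its complement, is invariant under the local Hamiltonian flows of all matrix entries. The corresponding fields span the tangent spaces of any leaf $S$. So both $S\cap\PP$ and $S\setminus\PP$ are open in $S$, and one of them is empty because $S$ is connected.
\end{proof}

\paragraph{Generic real symplectic leaves.}
Fix a reduced word $j_1\dots j_\ell$ for the longest element $w_0$, and let
\[
\phi(s,h,t):=X_{-j_\ell}(s_\ell)\cdots X_{-j_1}(s_1)\,h\,X_{j_1}(t_1)\cdots X_{j_\ell}(t_\ell),\qquad s,t\in(\C^*)^\ell,\ h\in T.
\]
Up to a monomial change of variables, this is one of the charts $\phi_\word$ on the open cell $G^{w_0,w_0}$. Denote its image by $U$. Suppose the Chevalley generators are real. Then real points of $U$ have real parameters. For such a point $g=\phi(s,h,t)$, let $O_g$ be the set of all $\phi(s',h',t')$, where $h'\in T^{>0}h$ and $s',t'$ are real with the same signs as $s,t$.

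\begin{lemma}\label{lem:big}
Suppose the Chevalley generators are real, and let $S$ be the symplectic leaf of $G(\R)$ through a real point $g=\phi(s,h,t)$. Then $T^{>0}h$ lies in the closure of $S$, and $O_g\subset T^{>0}S$.
\end{lemma}

\begin{proof}
The complex leaves are described in \cite{KZ}. We derive directly the part of that description which we need.

\emph{Casimirs.} For a dominant character $\lambda$ of $T$, let $v_+,v_-$ be highest and lowest vectors of the corresponding irreducible module, and let $v_\pm^*$ be the dual weight covectors. Put $\lambda^*:=-w_0\lambda$ and
\[
\Delta^+_\lambda(g):=v_+^*(gv_-),\qquad\Delta^-_\lambda(g):=v_-^*(gv_+),\qquad I_\lambda:=\Delta^+_\lambda/\Delta^-_{\lambda^*}.
\]
The function $\Delta^+_\lambda$ is semi-invariant under left and right multiplication by $B_-$, with characters $\lambda$ and $w_0\lambda$. The function $\Delta^-_{\lambda^*}$ is semi-invariant under $B_+$, with characters $-\lambda$ and $-w_0\lambda$. Neither vanishes on $G^{w_0,w_0}$.

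Identify $\mathfrak t^*$ with $\mathfrak t$. For $\xi=\nabla\log\Delta^+_\lambda$, semi-invariance says that $\xi$ and $\xi':=\Ad_g^{-1}\xi$ lie in $\mathfrak b_-$ and have Cartan parts $\lambda$ and $w_0\lambda$. So $r\xi=\lambda-\xi$ and $r\xi'=w_0\lambda-\xi'$. For $\xi=\nabla\log\Delta^-_{\lambda^*}$ we get in the same way $r\xi=\lambda+\xi$ and $r\xi'=w_0\lambda+\xi'$. In both cases $2\pi_g\xi=\Ad_g(w_0\lambda)-\lambda$. Hence $I_\lambda$ is a Casimir function.

\emph{Rank.} If $\pi_g\xi=0$, then $(r\pm1)\xi=\Ad_g(r\pm1)\xi'\in\Ad_g\mathfrak b_\pm$. If also $\xi_0=0$, this gives $\xi_\pm\in\mathfrak n_\pm\cap\Ad_g\mathfrak b_\pm$. These intersections vanish for $g\in G^{w_0,w_0}$. So the corank of the Poisson structure on $U$ is at most $k$.

\emph{Casimirs in coordinates.} Let $\sigma_1,\dots,\sigma_\ell$ be the simple reflections with indices $j_1,\dots,j_\ell$. The roots $\beta_p:=\sigma_1\cdots\sigma_{p-1}\alpha_{j_p}$ list all positive roots once. The polynomial $\Delta_\lambda^+(X_{j_1}(t_1)\cdots X_{j_\ell}(t_\ell))$ has no zeros on $(\C^*)^\ell$, so it is a monomial. Its exponents are $m_p=\lambda(\beta_p^\vee)$. Indeed, $E_{j_p}^{m_p}$ takes an extremal vector of weight $\sigma_p\cdots\sigma_1\lambda$ to one of weight $\sigma_{p-1}\cdots\sigma_1\lambda$, so the coefficient of $\prod t_p^{m_p}$ is nonzero. The same argument applies to $\Delta^-_{\lambda^*}$, and we obtain
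\[
I_\lambda(\phi(s,h,t))=\mathrm{const}\cdot\frac{\lambda(h)}{\lambda^*(h)}\prod_{p=1}^\ell t_p^{\lambda(\beta_p^\vee)}s_p^{-\lambda^*(\beta_p^\vee)} .
\]
Let $I_1,\dots,I_k$ be these functions for positive multiples of the fundamental weights. The variable $t_p$ with $\beta_p=\alpha_i$ occurs in $I_i$ and in no other $I_j$. So, in logarithmic coordinates on $O_g$, the joint level set $L$ through $g$ is an affine subspace of codimension $k$. By the rank bound, $L$ is a connected integral manifold of the symplectic foliation. Thus $L\subset S$.

\emph{Conclusion.} Given $a\in T^{>0}$, we can rescale the $k$ variables $t_p$ just mentioned by positive factors to get a point $\phi(s,ah,t')\in L$. Since $-w_0$ permutes the positive coroots, each $I_\lambda$ has total degree zero in $(s,t)$. So $\phi(\varepsilon s,ah,\varepsilon t')\in L$ for all $\varepsilon>0$. Letting $\varepsilon\to0$ proves the first claim. Next, left multiplication by $a\in T^{>0}$ preserves $O_g$ and multiplies $I_\lambda$ by $\lambda(a)^2$. So $T^{>0}$ permutes the level sets in $O_g$ transitively, and $O_g=T^{>0}L$.
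\end{proof}

As a first application, the Poisson property upgrades positivity of matrix entries to positivity in the sense of Lusztig.

\begin{proposition}\label{prop:lus}
Suppose that $T$ is diagonal and the Chevalley generators have nonnegative entries. Then $\PP\subset G^{\ge0}$ for every positive Poisson map $\Phi$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:chart}, the chart $\phi$ is a dominant positive Poisson map. Since multiplication in $G$ is Poisson, so is the map $(x,y)\mapsto\Phi(x)\phi(y)$. The closure of its positive image contains $\PP$, and $G^{\ge0}$ is closed. So we may assume that $\Phi$ is dominant. Then $\PP\cap U$ is dense in $\PP$, and it suffices to consider $g=\phi(s,h,t)\in\PP\cap U$.

By Lemmas~\ref{lem:leaves} and \ref{lem:big}, $O_g\subset T^{>0}\PP$. So all matrices in the closure of $O_g$ have nonnegative entries. That closure contains $h$, whence $h\in T^{>0}$. It then also contains $X_{j_p}(\tau t_p)$ and $X_{-j_p}(\tau s_p)$ for all $p$ and all $\tau>0$. Taking $\tau$ small, we get $t_p>0$ and $s_p>0$. Thus $g\in G^{\ge0}$.
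\end{proof}

\paragraph{Rigidity.}
We now prove a statement which is more general than the implication (b)$\,\Rightarrow\,$(c) of Theorem~\ref{thm2} and makes no reference to graphs.

\begin{theorem}\label{thm:rigid}
Endow a simple group $G\subset GL_n$ with $c\in\C^*$ times a standard Poisson structure. Let $\Phi$ be a dominant positive Poisson map to $G$ such that $\PP$ consists of totally nonnegative matrices. Then $T$ is diagonal, and the Chevalley generators can be chosen to be tridiagonal with nonnegative entries. For that choice, $\PP\subset G^{\ge0}$. Moreover, condition (c) of Theorem~\ref{thm2} holds.
\end{theorem}

We use the principal $\mathfrak{sl}_2$-triple $E=\sum E_i$, $F=\sum n_iF_i$, $H=[E,F]$. The numbers $n_i$ are determined by the conditions $\alpha_j(H)=2$, and they are positive. By a classical result going back to Dynkin, a nontrivial representation of a simple Lie algebra is irreducible under this triple if and only if it is on the list in (c); see \cite[Theorem 11.6]{Katz}.

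\begin{proof}
\emph{Step 1: $c$ is real.} We use a leading term argument, cf.\ \cite{GL}. By Remark~\ref{rem:chart}, there are nonzero rational functions $f_1,f_2$ on $G$ whose standard bracket is $\varkappa f_1f_2$ with $\varkappa\in\R\setminus\{0\}$. Pulling back by $\Phi$ gives
\[
c\varkappa=\sum_{i,j}q_{ij}\,(x_i\partial_i\log\Phi^*f_1)(x_j\partial_j\log\Phi^*f_2).
\]
Put $x_i=e^{\gamma_i\tau}$ with rationally independent real $\gamma_i$, and let $\tau\to+\infty$. In every nonzero polynomial a single monomial dominates, so each logarithmic derivative tends to an integer. Hence $c$ is real. Rescaling $q$, we may assume $c=1$.

\emph{Step 2: the Chevalley generators can be chosen real.} The set $\PP$ is real and Zariski dense in $G$, so $G$ is stable under complex conjugation. For $g\in\PP$, the operator $\pi_g$ is real, being the image of a real bivector under a real map. By \eqref{eq:std}, the operator $r-\bar r$ commutes with $\Ad_g$ for $g\in\PP$, and hence for all $g\in G$. It is therefore scalar. Being skew-symmetric, it vanishes. So $B_\pm$ and $T$, which are determined by the eigenspaces of $r$, are defined over $\R$.

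As $\Phi$ is dominant, $\PP$ has interior points in $G(\R)$. Take a regular semisimple one, $g$, and let $T'$ be the maximal torus containing it. This torus is defined over $\R$. For real $\xi\in\mathfrak t'$ and small real $\tau$, the matrix $ge^{\tau\xi}$ is totally nonnegative and invertible, so its eigenvalues are positive \cite{GK}. Thus $\xi$ has real eigenvalues, and $T'$ is split. Borel subgroups defined over $\R$ are conjugate under $G(\R)$ \cite[Theorem 20.9]{Bor}, so $T$ is split too. We may therefore choose real Chevalley generators.

\emph{Step 3: $T$ is diagonal.} Take $g=\phi(s,h,t)\in\PP\cap U$. By Lemmas~\ref{lem:leaves} and \ref{lem:big}, all matrices in $T^{>0}h$ are totally nonnegative. Since $h^2\in T^{>0}$, their pairwise products fill $T^{>0}$. So $T^{>0}\cup T^{>0}h$ is a group of totally nonnegative matrices. A nonnegative matrix with a nonnegative inverse is monomial, and a totally nonnegative monomial matrix is diagonal. Hence $T$ is diagonal and $h\in T^{>0}$.

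\emph{Step 4: the generators are tridiagonal.} Now $O_g\subset T^{>0}\PP$ consists of totally nonnegative matrices, and so does its closure. Every index $i$ occurs among $j_1,\dots,j_\ell$. So there are signs $\varepsilon_i,\varepsilon_i'$ such that $e^{\tau Y}$ is totally nonnegative for all $\tau>0$, both for $Y=\varepsilon_iE_i$ and for $Y=\varepsilon_i'F_i$.

As Loewner \cite{Loe} observed, such a matrix $Y$ is tridiagonal with nonnegative off-diagonal entries. Nonnegativity is clear. For $b>a+1$, the minor of $e^{\tau Y}$ with rows $a,a+1$ and columns $a+1,b$ equals $-\tau Y_{ab}+O(\tau^2)$. So $Y_{ab}=0$, and likewise $Y_{ba}=0$. The diagonal of $Y$ vanishes, since $Y$ is a root vector for a diagonal torus. Also $\tr(E_iF_i)=\frac12\tr([E_i,F_i]^2)>0$, so $\varepsilon_i=\varepsilon_i'$. Thus $\varepsilon_iE_i,\varepsilon_iF_i$ are Chevalley generators of the required form. Proposition~\ref{prop:lus} gives $\PP\subset G^{\ge0}$.

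\emph{Step 5: condition (c).} Suppose that, for some $a$, the $(a,a+1)$ entries of all generators vanish, or the $(a+1,a)$ entries do. Then the representation is block triangular. By complete reducibility it is isomorphic to the sum of its diagonal blocks. So it suffices to consider a block, of size at least $2$, with no such $a$.

At most one generator has a nonzero entry in a given position, because the position determines the root. So, on our block, $E+F$ is tridiagonal with all superdiagonal entries nonzero. An eigenvector of such a matrix is determined by its first coordinate. As $E+F$ is conjugate to $H$, the eigenvalues of $H$ on the block are simple. They all have the same parity, since consecutive diagonal entries of $H$ differ by $\pm2$. Hence the block is irreducible under the principal $\mathfrak{sl}_2$, and is on the list in (c).
\end{proof}

\paragraph{Proof of Theorem \ref{thm2}.}
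(a)$\,\Rightarrow\,$(b). Take $\Z=\Z_\word$ with $\word$ reduced for $(w_0,w_0)$. Lift the constant bivector on $\overline\Z_\word$ to a real constant bivector on $\Z_\word$.

(b)$\,\Rightarrow\,$(c). Identify $\Z$ with $(\C^*)^d$, using a positive weighting as the base point. The face weights become monomials with positive coefficients. By (F1), the map $\mes|_\Z$ satisfies the hypotheses of Theorem~\ref{thm:rigid}.

(c)$\,\Rightarrow\,$(a). In each irreducible summand take the basis $v,Fv,F^2v,\dots$, where $v$ is a highest vector, and list the summands one after another. The spectrum of $H$ on each summand is simple, so these are weight vectors. The $E_i$ raise the eigenvalue of $H$ by $2$, so they are supported on the superdiagonal. Their supports are disjoint and their sum $E$ is nonnegative, so each $E_i$ is nonnegative. Similarly, the $F_i$ are nonnegative and supported on the subdiagonal. In this basis $G$ is adapted, and we can take all $C_i=I$ in the proof of Theorem~\ref{thm1}. Only loci of kind (III) are then needed, and all weights on $\Z^+_\word$ are positive. \qed

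\begin{remark}\label{rem:ising}
The Poisson hypothesis in Theorem~\ref{thm:rigid} cannot be dropped. The matrices $Y_a=e_{a,a+1}+e_{a+1,a}$ generate the orthogonal Lie algebra of the form $\sum(-1)^ax_a^2$. For $\tau>0$ the matrix $e^{\tau Y_a}$ is totally nonnegative, and its entries $\cosh\tau$, $\sinh\tau$ are subtraction-free in $e^\tau-1$. A sufficiently long product of such matrices gives a dominant subtraction-free map to $SO_n$ with totally nonnegative values, for even $n$ as well as odd. This is the kind of positivity that arises in the Ising model \cite{GP}.
\end{remark}

\section{Symmetric plabic graphs in type $D$}\label{sec5}

In this section we prove Theorem~\ref{thm3}. Let $\Gamma$ be a $D$-graph, $\Z:=\Z^D(\Gamma)$, and $G:=SO_{2k}$. The group $O_{2k}$ is the fixed locus of the involution $\tau(A):=J\Omega A^{-t}\Omega^{-1}J$, and $P_k$ is a transition matrix for $G$.

\paragraph{The boundary measurement matrix of a $D$-graph.}
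Let $\sigma$ be the involution of $\F(\Gamma)$ which exchanges the weights of mirror-image faces. By \cite[Lemma 2.1 and Section 3]{Izo}, $\sigma$ is Poisson and
\begin{equation}\label{eq:izo}
\mes(\sigma y)\,\Omega\,\mes(y)^t=\Omega .
\end{equation}
Since our orientation is acyclic, $\mes$ is regular, and \eqref{eq:izo} holds for all $y\in\F(\Gamma)$.

Cut the dominoes out of $\Gamma$, splitting the weights of the edges that are cut. Let $M_j$ be the $2\times2$ matrix of the $j$th domino, and let $w$ denote the remaining edge weights. Decomposing paths, we can write $\mes(y)=\Psi(w;M_1,\dots,M_N)$, where the entries of $\Psi$ are polynomials with nonnegative coefficients. A path crosses the midline only inside dominoes. So conjugating $\Psi$ by $J$ has the same effect as negating the off-diagonal entries of all $M_j$.

Let $\epsilon\in\F(\Gamma)$ be given by weight $-1$ on both incoming edges of each domino. Multiplication by $\epsilon$ negates all $M_j$. We have $\sigma\epsilon=\epsilon$ and $\sigma z_0=\epsilon z_0$, so the map $y\mapsto\epsilon\,\sigma y$ fixes $\Z$ pointwise. From \eqref{eq:izo} we obtain
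\begin{equation}\label{eq:key}
\tau\big(\mes(\epsilon\,\sigma y)\big)=J\,\mes(\epsilon y)\,J=\Psi(w;\widehat M_1,\dots,\widehat M_N),
\end{equation}
where $\widehat M_j$ is $M_j$ with its \emph{diagonal} entries negated. On $\Z$ these entries vanish by \eqref{eq:domino}. Hence $\mes(\Z)$ is fixed by $\tau$, that is, it lies in $O_{2k}$. As $\Z$ is connected, $\mes(\Z)\subset GC$ for $C=I$ or $C=P_k$.

\paragraph{The Poisson property.}
We show that $\Z$ is compatible with $GC$. Fix $z\in\Z$, let $\lambda\in\mathfrak f^*$ vanish on $\z$, and put $v:=q\lambda$. Since $\lambda(q\theta_\xi)=-\langle\xi,\omega_z(v)\rangle$, we need $\omega_z(v)$ to be orthogonal to $\g$. The differential $d\tau$ at the identity preserves the trace form and fixes $\g$. So it suffices to prove that
\begin{equation}\label{eq:anti}
d\tau(\omega_z(v))=-\omega_z(v).
\end{equation}
The annihilator of $\z$ is spanned by two kinds of covectors: the $\sigma$-anti-invariant ones, and the $d\log y_Q$, where $y_Q$ is the weight of a square $Q$ of a domino.

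In the first case $\sigma v=-v$, so $v$ does not change the weights of the squares. The diagonal entries of the $M_j$ therefore remain zero along $v$. Differentiating \eqref{eq:key} gives $d\tau(\omega_z(-v))=\omega_z(v)$, which is \eqref{eq:anti}.

In the second case $\sigma v=v$. All arrows of the quiver at $Q$ cross edges of the domino containing $Q$. So $v$ is realized by varying the weights of that domino alone, along the Hamiltonian field of $\log y_Q$ for the domino viewed as a $2\times2$ plabic graph. Let $M$ be its matrix. By \eqref{eq:domino}, at our point $d\log y_Q$ is proportional to the differential of a diagonal entry $M_{aa}$. The standard bracket on $GL_2$ gives
\[
\{M_{aa},M_{bc}\}=\pm\tfrac12M_{aa}M_{bc}=0\qquad\text{for } b\ne c .
\]
Thus, to first order, $v$ changes only the diagonal entries of $M$. Differentiating \eqref{eq:key} again gives \eqref{eq:anti}.

The assertions about the bracket now follow from Proposition~\ref{prop:comp}. For concatenation we also use that $\Z^D(\Gamma_1)\Z^D(\Gamma_2)=\Z^D(\Gamma_1\Gamma_2)$. This holds because concatenation is surjective, commutes with $\sigma$, respects the base points $z_0$, and does not alter the weights of the squares.

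\paragraph{Total positivity.}
Define $\Phi(s):=\mes(z_0s)\,C^{-1}$ for $s\in\mathcal S$. Lift the bracket from $\overline\Z$ to a log-canonical bracket on $\mathcal S$, so that $\Phi$ is Poisson. Choose edge weights equal to those of $z_0$ times characters of $\mathcal S$. Each $M_j$ is antidiagonal and invertible, so its off-diagonal entries are nowhere vanishing regular functions on $\mathcal S$, that is, monomials. At $s=1$ they equal $1$ by \eqref{eq:domino}. All the signs of $z_0$ are absorbed in the $M_j$, so the weights $w$ are monomials with coefficient $1$ as well. Hence the entries of $\Phi=\Psi\, C^{-1}$ are subtraction-free. The generators \eqref{eq:Dgen} are nonnegative, so Proposition~\ref{prop:lus} gives $\Phi(s)\in SO_{2k}^{\ge0}$ for positive $s$. This completes the proof of Theorem~\ref{thm3}. \qed

\end{document}
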